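\documentclass[twocolumn,aps,pra]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal reconstruction of the atom number distribution in an optical tweezer from single photon counts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many fluorescence images are needed to reconstruct an arbitrary atom number distribution when each atom yields $\lambda$ detected photons on average. For at most $K$ atoms and an accuracy $\varepsilon$, this number is $e^{KE(\lambda)}/\varepsilon^2$ up to powers of $K$. A linear inversion of the count histogram reaches it, and no analysis of the counts does better. The exponent $E(\lambda)$ is the value of an extremal problem in the complex plane. We solve this problem in terms of dilogarithms when $e^\lambda$ does not exceed the golden ratio, and prove that this threshold is sharp. Below the threshold and for large $K$, an explicit interpolation formula has exactly the smallest worst-case error among unbiased methods. At high yield, $M$ images resolve the distribution up to about $\lambda\ln M/\pi^2$ atoms.
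\end{abstract}

\maketitle

\section{Introduction}
Experiments on small clouds of cold atoms often call for the whole distribution of the atom number, for instance to characterize a blockade or a pairwise loss process. With enough fluorescence light the atoms can be counted in each shot. This has been achieved for up to $1200$ atoms~\cite{Hume13}, and recently for a few atoms per tweezer with microsecond imaging~\cite{Falconi25}. With less light, the signals of neighboring atom numbers overlap and the distribution has to be inferred from many shots.

Fuhrmanek, Sortais, Grangier and Browaeys~\cite{Fuhrmanek10} worked with about one detected photon per atom. They calibrated their detector on a single atom, extracted the mean and the variance of the atom number, and fitted their histogram assuming Poissonian loading. Weyland \textit{et al.}~\cite{Weyland24} fit the individual probabilities by maximum likelihood, including losses, and demonstrate this for up to two atoms. For the related problem of inverting a superradiant burst, Niehof \textit{et al.}~\cite{Niehof26} find that the full distribution becomes hard to recover as the atom number grows.

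In statistical terms, the task is to estimate the weights of a Poisson mixture. Unbiased estimation of mixture weights goes back at least to Boes~\cite{Boes66}. The closest work is that of Zhang~\cite{Zhang99}, who derived unbiased estimators of a lattice mixing distribution and of its characteristic function, with upper bounds on their variances. Optimal rates are known for smooth mixing densities~\cite{Roueff05} and in the Wasserstein distance~\cite{Miao21}, but these do not address the resolution of neighboring atom numbers. For binomial losses, Banaszek~\cite{Banaszek98} exposed the large error of the reconstructed parity, and Refs.~\cite{PSW17,DOS17} obtained sharp sample sizes from extremal problems for analytic functions, a strategy that we borrow. To our knowledge, the optimal growth of the number of shots with the atom number has not been determined for Poissonian counts.

In this paper we determine this growth, and give a reconstruction that attains it without any assumption on the shape of the distribution. For the parameters of Ref.~\cite{Fuhrmanek10}, each additional atom multiplies the optimal number of images by a factor that is asymptotically between $8.1$ and $9.8$. The corresponding factor for the variance of direct Fourier inversion is about $8000$. All our results are analytical.

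We describe the model in Sect.~\ref{sec:model} and the inversion in Sect.~\ref{sec:inversion}. Section~\ref{sec:fixed} treats a trap with a fixed atom number. In Sect.~\ref{sec:exponent} we obtain the optimal exponent for every photon yield. We evaluate it at low yield in Sect.~\ref{sec:low} and bound it at higher yields in Sect.~\ref{sec:high}. Section~\ref{sec:comparison} applies the results to the experiment of Ref.~\cite{Fuhrmanek10}.

\section{Detection model}\label{sec:model}
We use the composed law of Ref.~\cite{Fuhrmanek10}. The trap holds $N\in\{0,\dots,K\}$ atoms with unknown probabilities $P_N$, and $K\ge1$. An image contains $n$ photon events with probability
\begin{equation}
p(n)=\sum_N P_N\pi_N(n),\quad \pi_N(n)=\Pi(n,b+\lambda N),
\end{equation}
where $\Pi(n,\alpha)$ is the Poisson law of mean $\alpha$. The yield per atom $\lambda=\bar n_{\rm at}>0$ and the background $b=\bar n_{\rm bg}\ge0$ are taken as known. We set $\mu=b+\lambda K$.

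The data are the counts $n_1,\dots,n_M$ of $M$ independent images. For $0<\varepsilon\le1/4$, we call $M_K(\varepsilon)$ the smallest $M$ for which some estimate $\hat P$ satisfies
\begin{equation}
\tfrac12\sum_N|\hat P_N-P_N|\le\varepsilon
\end{equation}
with probability at least $0.9$, for every $P$. Any function of the counts is allowed, including likelihood fits and regularized fits.

To a vector $\Delta$ we associate the polynomial $g(w)=\sum_N\Delta_Nw^N$ and the sequence $d(n)=\sum_N\Delta_N\pi_N(n)$. They are related by
\begin{equation}\label{eq:gen}
\sum_n d(n)z^n=e^{b(z-1)}g\bigl(e^{\lambda(z-1)}\bigr).
\end{equation}
The solution of $e^{\lambda(z-1)}=w$ with the smallest modulus is $z(w)=1+\lambda^{-1}\Log w$, where $\Log$ is the principal logarithm. We will use the functions
\begin{equation}
\begin{split}
q(w)&=\lambda\bigl(|z(w)|^2-1\bigr)=2\ln|w|+|\Log w|^2/\lambda,\\
Q(w)&=\max\{q(w),0\},
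\end{split}
\end{equation}
with $q(0)=+\infty$. Unless stated otherwise, $\lambda$ and $b$ are fixed, and $c,c'$ are positive constants that depend only on them and may change from line to line.

\section{Procedure for inverting the histogram}\label{sec:inversion}
We assign to each count a vector of weights $W(n)\in\mathbb R^{K+1}$ and take
\begin{equation}\label{eq:linear}
\hat P=\frac1M\sum_{i=1}^M W(n_i).
\end{equation}
This estimate is unbiased if $\sum_nW(n)\pi_N(n)=e_N$ for all $N$, where $e_N$ is the unit vector that describes exactly $N$ atoms. Many weights meet this condition.

To choose among them, we pick a reference distribution $R$ whose count law $r=\sum_NR_N\pi_N$ is everywhere positive. This excludes only $R=e_0$ when $b=0$. The matrix
\begin{equation}
G_{jk}=\sum_n\frac{\pi_j(n)\pi_k(n)}{r(n)}
\end{equation}
is finite, and it is positive definite by Eq.~(\ref{eq:gen}). The unbiased weights of least norm in $L^2(r)$ are those in the span of the functions $\pi_N/r$, namely
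\begin{equation}\label{eq:W}
W(n)=G^{-1}\pi(n)/r(n),
\end{equation}
where $\pi(n)$ has components $\pi_N(n)$. They give $\sum_nr(n)\|W(n)\|^2=\tr G^{-1}$, with $\|\cdot\|$ the Euclidean norm. Likewise, the least mean square of an unbiased weight for an observable $f\cdot P$ is
\begin{equation}\label{eq:dual}
f^TG^{-1}f=\max_{\Delta\ne0}\frac{|f\cdot\Delta|^2}{\sum_n|d(n)|^2/r(n)},
\end{equation}
where $\Delta$ may be real or complex.

The hardest observable is the parity $s_N=(-1)^N$. Indeed, all minors of the matrix $\pi_N(n)$ are nonnegative, being generalized Vandermonde determinants up to positive factors~\cite{Karlin68}. The Cauchy--Binet formula transfers this property to $G$, so that $(-1)^{j+k}(G^{-1})_{jk}\ge0$. Hence $s^TG^{-1}s$ bounds $\tr G^{-1}$, as well as $f^TG^{-1}f$ whenever all $|f_N|\le1$. We define
\begin{equation}
C_K=\sup_R\,s^TG^{-1}s ,
\end{equation}
and now show that this number controls the whole reconstruction:
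\begin{equation}\label{eq:sandwich}
\frac{0.16(1-2\varepsilon)(C_K-1)}{\varepsilon^2}\le M_K(\varepsilon)\le\left\lceil\frac{5(K+1)C_K}{2\varepsilon^2}\right\rceil .
\end{equation}

For the upper bound, we note that $\sum_nr(n)\|W(n)\|^2$ is linear in $R$, and convex and continuous in $W\in L^2(\sum_N\pi_N)$. For each $R$ its minimum over unbiased $W$ is at most $C_K$ (it equals $1$ in the excluded case). By the minimax theorem~\cite{Sion58}, a single unbiased $W$ has mean square at most $C_K$ for all distributions at once. The minimum is attained because the worst-case mean square is convex, continuous and coercive. These weights give $\langle\|\hat P-P\|^2\rangle\le C_K/M$, and the Cauchy--Schwarz and Markov inequalities yield the bound.

At the price of one more factor $K+1$, one can simply use Eq.~(\ref{eq:W}) with $R$ uniform, since then $\pi_N\le(K+1)r$. Negative entries of $\hat P$ can be removed by projecting onto the probability simplex, which does not increase $\|\hat P-P\|$.

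For the lower bound we use Le Cam's two-point argument. We fix $R$ and set
\begin{equation*}
\Delta=G^{-1}s-(s\cdot R)R,\quad V=s^TG^{-1}s-(s\cdot R)^2 .
\end{equation*}
Since $GR=(1,\dots,1)^T$, we have $\sum_N\Delta_N=0$ and $s\cdot\Delta=\Delta^TG\Delta=V$. In particular $\|\Delta\|_1\ge V$. We may assume $V>0$. The positive and negative parts of $2\Delta/\|\Delta\|_1$ are then two distributions $D_\pm$, and $P_\pm=(1-\delta)R+\delta D_\pm$ are at total variation distance $\delta$. Their count laws satisfy $p_\pm\ge(1-\delta)r$, whence
\begin{equation*}
h^2=\sum_n(\sqrt{p_+}-\sqrt{p_-})^2\le\frac{\delta^2V}{(1-\delta)\|\Delta\|_1^2}\le\frac{\delta^2}{(1-\delta)V}.
\end{equation*}
If $\delta>2\varepsilon$, a successful reconstruction tells $P_+$ from $P_-$. The two laws of the $M$ counts must then be at total variation distance at least $0.8$. As this distance is at most $\sqrt M\,h$, we get $M\ge0.64(1-\delta)V/\delta^2$. Letting $\delta\to2\varepsilon$ and optimizing over $R$ proves Eq.~(\ref{eq:sandwich}).

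Finally, adding independent background counts can only decrease the denominator of Eq.~(\ref{eq:dual}), by the Cauchy--Schwarz inequality. A lower bound on $C_K$ for $b=0$ therefore holds for every $b$.

\section{Exact solution for a fixed atom number}\label{sec:fixed}
The reference $R=e_K$ can be treated in closed form. Summing the Poisson series gives
\begin{equation}
G_{jk}=t^{-(K-j)(K-k)},\qquad t=e^{-\lambda^2/\mu}.
\end{equation}
We represent $\Delta$ by the polynomial $\psi(y)=\sum_N\Delta_Ny^{K-N}$. Then $|s\cdot\Delta|=|\psi(-1)|$, and $G$ becomes the scalar product $(\psi,y^k)=\psi(t^{-k})$. The polynomials $\psi_m(y)=\prod_{j=0}^{m-1}(y-t^{-j})$ are therefore orthogonal, with squared norms
\begin{equation*}
\psi_m(t^{-m})=\prod_{j=0}^{m-1}t^{-2j-1}(1-t^{j+1}).
\end{equation*}
Expanding Eq.~(\ref{eq:dual}) in this basis, we obtain
\begin{equation}\label{eq:S}
C_K\ge S_K=s^TG^{-1}s=\sum_{m=0}^Kt^m\prod_{j=0}^{m-1}\frac{(1+t^j)^2}{1-t^{j+1}} .
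\end{equation}

The weights are explicit too. Let $z_j=1-j\lambda/\mu$ for $j=0,\dots,K$, and let $\ell_j(w)$ be the Lagrange polynomials for the nodes $e^{\lambda(z_j-1)}=t^j$. With $0^0=1$, we define $W$ by
\begin{equation}\label{eq:interp}
\sum_NW_N(n)w^N=\sum_{j=0}^K\ell_j(w)\,e^{b(1-z_j)}z_j^n .
\end{equation}
These weights are unbiased by Eq.~(\ref{eq:gen}). They lie in the span of the functions $\pi_N/\pi_K\propto z_{K-N}^n$, so they coincide with Eq.~(\ref{eq:W}). In practice, one evaluates the generating function of the histogram at $K+1$ equally spaced points and interpolates. This resembles the reconstruction of photon statistics from on/off detection at several efficiencies~\cite{Zambra06}, but here a single histogram suffices.

To describe large $K$ we introduce the potential
\begin{equation}
U_L(w)=\frac1L\int_0^L\ln\frac{|w-e^{-v}|^2}{1-e^{-v}}\,dv ,
\end{equation}
and write $U=U_\lambda$. It is continuous and subharmonic, harmonic off the segment $[e^{-L},1]$, and equal to $2\ln|w|+O(1)$ at infinity. In Eq.~(\ref{eq:S}) every fraction exceeds $1$, and $e^{-\lambda}\le t^m\le1$. The last term thus determines $S_K$ within a factor $(K+1)e^\lambda$. Its logarithm is a Riemann sum of a monotone integrable function, so that $K^{-1}\ln S_K$ tends to $U(-1)=E_0(\lambda)$, where
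\begin{equation}\label{eq:E0}
E_0(\lambda)=\frac{\pi^2/3+2\Li_2(-e^{-\lambda})-\Li_2(e^{-\lambda})}{\lambda}
\end{equation}
and $\Li_2(x)=\sum_{k\ge1}x^k/k^2$.

\section{Number of images in the multi-atom regime}\label{sec:exponent}
We now allow every reference distribution. We call a function $u$ admissible if it is subharmonic in the plane, $u\le Q$ everywhere, and $u\le2\ln|w|+O(1)$ at infinity. We define
\begin{equation}\label{eq:E}
E(\lambda)=\sup\{u(-1):u\ \text{admissible}\}.
\end{equation}
This is a value of a weighted extremal function in the sense of Siciak~\cite{SaffTotik}. Clearly $0\le E\le Q(-1)=\pi^2/\lambda$. Our main result is that, for every $\lambda>0$ and $b\ge0$,
\begin{equation}\label{eq:main}
c\,K^{-3}\,\frac{e^{KE(\lambda)}}{\varepsilon^2}\le M_K(\varepsilon)\le c'K\,\frac{e^{KE(\lambda)}}{\varepsilon^2}.
\end{equation}
The background affects only the constants. Since $C_K\ge S_K\ge1+4e^{-\lambda}$, Eq.~(\ref{eq:sandwich}) reduces the proof to showing that $cK^{-3}e^{KE}\le C_K\le c'e^{KE}$.

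We begin with the upper bound. Let $\sum_n|d(n)|^2/r(n)=1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Bigl|\sum_nd(n)z^n\Bigr|^2\le\sum_NR_Ne^{(b+\lambda N)(|z|^2-1)} .
\end{equation}
At $z=z(w)$, Eq.~(\ref{eq:gen}) turns this into
\begin{equation}\label{eq:growth}
|g(w)|^2\le e^{b|z(w)-1|^2+KQ(w)} .
\end{equation}
Because $|z-1|^2\le4+2Q/\lambda$, the function $(\ln|g|^2-4b)/(K+2b/\lambda)$ is admissible. As $s\cdot\Delta=g(-1)$, we conclude that $C_K\le\exp[4b+(K+2b/\lambda)E]$.

Using Eq.~(\ref{eq:growth}) at $w=-1$ alone gives the weaker bound
\begin{equation}\label{eq:fourier}
C_K\le e^{\pi^2\mu/\lambda^2}.
\end{equation}
This is the worst-case mean square modulus of $e^{-i\pi b/\lambda}(1+i\pi/\lambda)^n$, the direct estimator of the characteristic function of $N$ at frequency $\pi$. Estimators of this Fourier type are those of Ref.~\cite{Zhang99}.

For the lower bound we take $b=0$, $K\ge2$ and $R$ uniform. We first compare $1/r(n)$ with the moments
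\begin{equation*}
\nu_n=\int_0^\infty y^ne^{-\mu(y-1)_+}\,dy ,
\end{equation*}
where $x_+=\max(x,0)$. If $n\ge\mu$, the range $y>1$ and Markov's inequality give
\begin{equation*}
\nu_n\ge\frac{\sum_{k\le n}\pi_K(k)}{\mu\,\pi_K(n)}\ge\frac1{\mu(\mu+1)\pi_K(n)} .
\end{equation*}
If $n<\mu$, we use $\nu_n\ge1/(n+1)$ and choose $N=\lceil n/\lambda\rceil$. Then $\pi_N(n)\ge e^{-\kappa_n}\Pi(n,n)$ with $\kappa_n=\min\{\lambda,\lambda^2/(2n)\}$, and $\Pi(n,n)\ge1/[e(n+1)]$ by Stirling's inequality. In both cases,
\begin{equation}\label{eq:nu}
1/r(n)\le(K+1)(\mu+1)^2e^{1+\kappa_n}\nu_n .
\end{equation}
Moreover, integration in polar coordinates shows that $I(g)=\sum_n\nu_n|d(n)|^2$ is the area integral
\begin{equation}\label{eq:I}
I(g)=\frac1\pi\int\bigl|g(e^{\lambda(z-1)})\bigr|^2e^{-K\lambda(|z|^2-1)_+}\,dA(z).
\end{equation}
By Eq.~(\ref{eq:dual}), it is enough to find $g$ of degree at most $K$ with $g(-1)=1$ and $I(g)\le c'e^{-KE}$.

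We use Ohsawa's extension theorem~\cite{Ohsawa88} for a point in the plane, as is customary in the study of weighted Bergman kernels~\cite{Berman09}. It states that there is an absolute constant $A$ with the following property: if $\phi$ is subharmonic in $\mathbb C$ and $\phi(-1)>-\infty$, some entire function $g$ satisfies $g(-1)=1$ and
\begin{equation}\label{eq:ohsawa}
\int\frac{|g(w)|^2e^{-\phi(w)}}{(1+|w+1|^2)^2}\,dA(w)\le A\,e^{-\phi(-1)} .
\end{equation}
We take $\phi=(K-1)u$, with $u$ admissible and $u(-1)\ge E-1/K$. The growth condition on $u$ makes $|g|^2|w|^{-2K-2}$ integrable at infinity, so $g$ is a polynomial of degree less than $K$.

We now change variables to $w$ in Eq.~(\ref{eq:I}), with $dA(z)=dA(w)/(\lambda^2|w|^2)$. Each preimage $z=z(w)+2\pi ik/\lambda$ obeys $\lambda(|z|^2-1)_+\ge Q(w)\ge u(w)$. Its weight is therefore at most $e^{-(K-1)u(w)}e^{-\lambda(|z|^2-1)}$. Summing over $k\in\mathbb Z$,
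\begin{equation*}
\sum_k\frac{e^{-\lambda(|z|^2-1)}}{|w|^2}\le\frac{c\,e^{-(\ln|w|)^2/\lambda}}{|w|^4}\le\frac{c'}{(1+|w+1|^2)^2}.
\end{equation*}
Equation~(\ref{eq:ohsawa}) then gives $I(g)\le c'e^{-KE}$, which completes the proof of Eq.~(\ref{eq:main}). Comparing with Eq.~(\ref{eq:S}), we also find that $E\ge E_0$ for all $\lambda$.

\section{Closed form at low photon yield}\label{sec:low}
We show in this section that
\begin{equation}\label{eq:golden}
E(\lambda)=E_0(\lambda)\iff\lambda\le\lambda_c=\ln\frac{1+\sqrt5}2 .
\end{equation}
Here $\lambda_c\simeq0.481$. For very weak signals the cost per atom is thus $e^{E}\simeq4e/\lambda$.

The proof rests on the circle $\Gamma_L$ defined by $|w-1|^2=1-e^{-L}$, which encloses the segment $[e^{-L},1]$. On this circle,
\begin{equation}\label{eq:circle}
U_L(w)=2\ln|w|+|\Log w|^2/L .
\end{equation}
To see this, let $\Phi=LU_L-2L\ln|w|-|\Log w|^2$ and $\zeta=\Log w$. Then
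\begin{equation}\label{eq:Phi}
\begin{split}
\partial_\zeta\Phi&=\Log\frac{we^L-1}{w-1}-L-\bar\zeta ,\\
\partial_L\Phi&=\ln\frac{|w-e^{-L}|^2}{(1-e^{-L})|w|^2}.
\end{split}
\end{equation}
On $\Gamma_L$ one has $w-e^{-L}=\bar w(w-1)$, so both derivatives vanish. The real function $\Phi$ is therefore constant on the connected surface $\{(w,L):w\in\Gamma_L\}$. It tends to $0$ as $L\to0$, which proves Eq.~(\ref{eq:circle}). In particular $U=q$ on $\Gamma_\lambda$.

Next we locate the minimum of $|z(w)|$ on $\Gamma_\lambda$, whose radius we call $\rho$. With $\Log w=-\lambda/2+x+iy$, the circle reads $\cos y=e^{-\lambda/2}\cosh x$, for $|x|\le x_0=\lambda/2+\ln(1+\rho)$. Along it, $\lambda^2|z|^2=(x+\lambda/2)^2+y^2$ has the derivative
\begin{equation*}
\lambda+2x-2y\cot y\,\tanh x .
\end{equation*}
This is at least $\lambda$ for $x\ge0$. For $x<0$, the inequality $y\cot y\ge\cos y$ bounds it below by $\lambda-2|x|+2e^{-\lambda/2}\sinh|x|$. The latter decreases with $|x|$, down to $2[\rho-\ln(1+\rho)]>0$ at $|x|=x_0$. The minimum is thus reached at $w=1-\rho$, where $|z|=\lambda^{-1}\ln(1+\rho)$. It is at least $1$ exactly when $e^{2\lambda}-e^\lambda\le1$, that is when $\lambda\le\lambda_c$.

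For $\lambda\le\lambda_c$ we therefore have $Q=q=U$ on $\Gamma_\lambda$. If $u$ is admissible, $u-U$ is subharmonic and bounded above outside the circle, and nonpositive on it. The maximum principle gives $u(-1)\le U(-1)$, hence $E=E_0$.

For $\lambda>\lambda_c$ we construct an admissible function that exceeds $E_0$. With $b=0$ and $R=e_K$, the normalized polynomial $\psi_K$ corresponds to
\begin{equation*}
|g(w)|^2=t^K\prod_{j=0}^{K-1}\frac{|w-t^j|^2}{1-t^{j+1}} ,
\end{equation*}
and Eq.~(\ref{eq:CS}) gives $|g|^2\le e^{Kq}$. Letting $K\to\infty$, we find $U\le q$ everywhere, so $u_0=\max(U,0)$ is admissible.

The inequality $U<q$ is strict on $[-1,1-\rho)$. On $(0,1-\rho)$, Eq.~(\ref{eq:Phi}) shows that $\Phi=\lambda(U-q)$ increases strictly towards $0$. At $w=0$, $q$ is infinite. For $w<0$, the bound $\int_0^\infty\ln(1+e^{-v}/|w|)\,dv\le\pi^2/6+(\ln|w|)^2/2$ gives $\Phi\le-\pi^2/2$.

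Now $U$ decreases strictly on $[-1,1-\rho]$, from $E_0>0$ to $q(1-\rho)<0$, and so vanishes at one point $w_1$. We thus have $u_0<Q$ on the closure of a thin convex neighborhood $\Omega$ of $[-1,w_1]$. The function $u_0$ vanishes on an open part of $\Omega$ but not at $-1$, so it is not harmonic in $\Omega$. Replacing it inside $\Omega$ by the harmonic extension of its boundary values gives a subharmonic function $u_1$ with $u_1(-1)>E_0$. For small $\alpha>0$, $(1-\alpha)u_0+\alpha u_1$ is admissible. Hence $E>E_0$, and Eq.~(\ref{eq:golden}) is proved.

Below the threshold, even the prefactor can be obtained. Let $T_K=\tr G^{-1}$ for $R=e_K$. For $\lambda<\lambda_c$, all sufficiently large $K$ and every $M$, we claim that $C_K=S_K$ and
\begin{equation}\label{eq:exact}
\min_{\hat P\ {\rm unbiased}}\ \max_P\ \langle\|\hat P-P\|^2\rangle=\frac{T_K-1}M .
\end{equation}
The minimum runs over all unbiased functions of the $M$ counts, and the interpolation~(\ref{eq:interp}) attains it.

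Let $\omega(w)=\prod_{j=0}^K(w-t^j)=\sum_k\omega_kw^k$. Hermite's interpolation formula gives
\begin{equation*}
W_N(n)=\oint_{\Gamma_\lambda}\frac{e^{b[1-z(w)]}z(w)^n}{2\pi i\,\omega(w)}\sum_{k>N}\omega_kw^{k-N-1}\,dw .
\end{equation*}
We have $\sum_k|\omega_k|=|\omega(-1)|$. Also $|\omega(w)|\le|\omega(-1)|$ on the circle, because $\rho<2e^{-\lambda}$ implies $|w-t^j|\le1+t^j$. The sum under the integral is therefore at most $2|\omega(-1)|$ in modulus; for $|w|>1$ this follows by writing it as $w^{-N-1}[\omega(w)-\sum_{k\le N}\omega_kw^k]$.

By Eq.~(\ref{eq:circle}), $K^{-1}\ln|\omega(-1)/\omega(w)|^2$ converges uniformly on the circle to $E_0-q(w)$. Hence, uniformly in $n$,
\begin{equation*}
\|W(n)\|^2\le e^{KE_0+o(K)}\max_{y\ge y_0}y^ne^{-\mu(y-1)},
\end{equation*}
where $y_0=\min_{\Gamma_\lambda}|z|^2>1$. We fix $a$ with $1<a<y_0$. For $n<a\mu$ we use $y^n\le a^n(y/a)^{a\mu}$ and $\sum_n\pi_N(n)a^n\le e^{\mu(a-1)}$. This gives, for every $N$,
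\begin{equation*}
\sum_{n<a\mu}\pi_N(n)\|W(n)\|^2\le e^{KE_0+o(K)-\mu[y_0-a-a\ln(y_0/a)]}.
\end{equation*}
The bracket is positive, so this sum is exponentially smaller than $T_K\ge S_K/(K+1)$. For $n\ge a\mu$ and $N<K$, we have $\pi_N(n)\le e^{-\lambda(a-1)}\pi_K(n)$. Thus, for large $K$, the mean square of $W$ at any $N<K$ is at most $\theta T_K$, with a fixed $\theta<1$. It follows that
\begin{equation*}
M\langle\|\hat P-P\|^2\rangle\le T_K-(1-\theta)T_K(1-P_K)-P_K^2 .
\end{equation*}
Once $(1-\theta)T_K\ge2$, this is at most $T_K-1$, and the value $T_K-1$ is reached at $P=e_K$. The same splitting shows that the mean square of $s\cdot W$ never exceeds $S_K$, so $C_K=S_K$.

Lastly, let $\tilde P$ be any unbiased estimate with finite variance at $e_K$. The difference $\tilde P-\hat P$ has zero mean along each segment $(1-\alpha)e_K+\alpha e_N$. Differentiating at $\alpha=0$ shows that, under $e_K$, it is orthogonal to the constants and to each sum $\sum_i\pi_N(n_i)/\pi_K(n_i)$. Since $\hat P$ is a combination of these sums, the error of $\tilde P$ at $e_K$ is no smaller than that of $\hat P$. This proves Eq.~(\ref{eq:exact}).

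\section{Higher photon yields}\label{sec:high}
Above $\lambda_c$ the exponent is still given by Eq.~(\ref{eq:E}), but we have not found a closed form. We derive explicit bounds instead.

For $\lambda<\pi/2$ we apply the maximum principle on another circle. Let $L=-2\ln\cos\lambda$, $\sigma=L/(2\lambda)$ and $w'=we^\lambda\cos\lambda$. With $\lambda z(w)=x+iy$, the circle $w'\in\Gamma_L$ reads $\cos y=\cos\lambda\cosh x$. On it,
\begin{equation*}
\frac{x^2}2\ge\ln\cosh x=\int_{|y|}^\lambda\tan v\,dv\ge\frac{\lambda^2-y^2}2 ,
\end{equation*}
so that $|z|\ge1$ and $Q=q$. Consider the function
\begin{equation}
\begin{split}
H(w)={}&2\sigma U_L(w')-\sigma\ln\frac{|w'-\cos^2\lambda|^2}{\sin^2\lambda}\\
&+(1-\sigma)\ln\frac{|w'-1|^2}{\sin^2\lambda}+\lambda(\sigma^2-1).
\end{split}
\end{equation}
It is harmonic outside the circle and equals $2\ln|w|+O(1)$ at infinity. On the circle, its two logarithms equal $2\ln|w'|$ and $0$, and Eq.~(\ref{eq:circle}) gives $H=(|\Log w'+L/2|^2-\lambda^2)/\lambda=q$. Therefore
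\begin{equation}\label{eq:bracket}
E_0(\lambda)\le E(\lambda)\le H(-1).
\end{equation}

For large yields we use the trial function
\begin{equation*}
u_\gamma(w)=(1-\gamma)\ln|w|^2+\gamma\ln(|1-w|^2/4),
\end{equation*}
with $0<\gamma<1$. It vanishes at $w=-1$. Write $\Log w=x+iy$ and $B=\max\{1/4,\sin^2(y/2)\}$. For $x\le0$, convexity in $|w|$ gives $|1-w|^2/4\le B$, and we use $Q\ge(1-\gamma)(2x+y^2/\lambda)$. For $x\ge0$ we have $|1-1/w|^2/4\le B$, and we use $Q\ge2x+y^2/\lambda$. In both cases
\begin{equation*}
u_\gamma-Q\le\gamma\ln B-(1-\gamma)y^2/\lambda .
\end{equation*}
Since $\ln\sin^2(y/2)\le-(\pi-|y|)^2/4$, maximizing over $y$ shows that $u_\gamma+E_\gamma$ is admissible, where
\begin{equation}
E_\gamma=\min\Bigl\{\gamma\ln4,\ \frac{\pi^2}{4/\gamma+\lambda/(1-\gamma)}\Bigr\}.
\end{equation}
The choice $\gamma=2/(2+\sqrt\lambda)$ gives, for $\lambda\ge3$,
\begin{equation}
\frac{\pi^2}{(\sqrt\lambda+2)^2}\le E(\lambda)\le\frac{\pi^2}\lambda .
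\end{equation}

The asymptotic form $\pi^2/\lambda$ remains valid when the yield grows with the atom number. Suppose that $K\to\infty$ and $\lambda\to\infty$, with $\lambda=o(K/\ln K)$, $b=o(\lambda K)$ and $\varepsilon$ fixed. Then
\begin{equation}\label{eq:law}
\ln M_K(\varepsilon)=[1+o(1)]\,\pi^2K/\lambda .
\end{equation}
The upper bound follows from Eqs.~(\ref{eq:sandwich}) and (\ref{eq:fourier}).

For the lower bound we take $b=0$, $R$ uniform, $m=\lceil K/\sqrt\lambda\,\rceil$ and $g(w)=2^{-m}w^{K-1-m}(1-w)^m$. Then $|g|^2=e^{(K-1)u_\gamma}$ with $\gamma=m/(K-1)$, and $E_\gamma\sim\pi^2/\lambda$. Equation~(\ref{eq:I}) gives $I(g)\le(1+1/\lambda)e^{-(K-1)E_\gamma}$. For $n\ge\lambda^2$ we have $\kappa_n\le1/2$, so by Eq.~(\ref{eq:nu}) these counts contribute at most $K^{O(1)}I(g)$ to the denominator of Eq.~(\ref{eq:dual}).

For the remaining counts we use $d(n)^2/r(n)\le(K+1)\sum_N\Delta_N^2\pi_N(n)$. Here $\sum_N\Delta_N^2\le1$, and for large $K$ only $N\ge K/2$ occurs. Chernoff's inequality bounds their total contribution by $(K+1)e^{\lambda^2-0.3\lambda K}$, which is negligible compared with $e^{-\pi^2K/\lambda}$. As $\ln K=o(K/\lambda)$, Eq.~(\ref{eq:law}) follows.

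In this regime, $M$ images thus give access to arbitrary distributions up to $K\simeq\lambda\ln M/\pi^2$ atoms. Counting in a single shot requires $\lambda$ of order $K$, so repetition gains only a factor of order $\ln M$.

\section{Comparison with the experimental parameters}\label{sec:comparison}
The multi-atom histogram of Ref.~\cite{Fuhrmanek10} was taken with $\lambda=1.1$ and $b=2.1$. Evaluating Eq.~(\ref{eq:bracket}) gives
\begin{equation}
2.09<E(1.1)<2.28 .
\end{equation}
The optimal cost per atom, $e^{E}$, lies between $8.1$ and $9.8$. The Fourier estimator of Eq.~(\ref{eq:fourier}) costs $e^{\pi^2/1.1}\simeq8\times10^3$ per atom, so the weights of Sect.~\ref{sec:inversion} improve on it exponentially.

For finite $K$ and $\varepsilon=0.1$, Eqs.~(\ref{eq:sandwich}) and (\ref{eq:S}) require $M\ge12.8\,(S_K-1)$. We find $S_3\simeq630$, $S_6\simeq3\times10^5$ and $S_{12}>7\times10^{10}$. The range $N\le12$ covers about $99\%$ of a Poisson law with the reported mean of $6.3$ atoms. A reconstruction that is reliable for all distributions on this range needs more than $8\times10^{11}$ images. This worst-case statement leaves intact the mean, the variance and the Poisson fit of Ref.~\cite{Fuhrmanek10}. It shows that, at this yield, the individual probabilities of larger clouds are accessible in practice only with prior information on their shape.

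One may ask whether the positions of the photon events, which the count discards, could remove the exponential cost. They cannot if the atoms move and scatter independently and identically, with an independent background. Each atom then gives at least one event with probability $\eta=1-e^{-\lambda}$. Given the number $J$ of such atoms, the law of the whole image does not depend on $N$. The image therefore carries no more information than the binomial variable $J$.

The lower bound of Sect.~\ref{sec:inversion} applies unchanged to this variable. Its unique unbiased parity weight is $(1-2/\eta)^J$~\cite{Banaszek98}, with mean square $(4/\eta-3)^K$ at $N=K$. Any analysis of the full images thus needs
\begin{equation}
M\ge0.16(1-2\varepsilon)\bigl[(4/\eta-3)^K-1\bigr]/\varepsilon^2 .
\end{equation}
For $\lambda=1.1$, this is still a factor close to $3$ per atom.

\section{Conclusion}
We have given a reconstruction of the atom number distribution that needs no model of the loading, and shown that the number of images it uses is optimal within a factor of order $K$. The growth rate of this number is determined for every photon yield by Eq.~(\ref{eq:E}). It has the closed form~(\ref{eq:E0}) exactly up to the logarithm of the golden ratio, and approaches $\pi^2/\lambda$ at high yield. Our upper bounds assume a linear Poissonian response with exactly known $\lambda$ and $b$, while the lower bounds hold all the more when these are uncertain. A closed form above the threshold, and the inclusion of losses during the probe pulse, remain open.

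\begin{thebibliography}{99}

\bibitem{Hume13} D.B.~Hume, I.~Stroescu, M.~Joos, W.~Muessel, H.~Strobel and M.K.~Oberthaler, Phys. Rev. Lett. {\bf 111}, 253001 (2013)

\bibitem{Falconi25} A.~Muzi Falconi \textit{et al.}, arXiv:2507.01011 (2025)

\bibitem{Fuhrmanek10} A.~Fuhrmanek, Y.R.P.~Sortais, P.~Grangier and A.~Browaeys, arXiv:1006.0917 (2010)

\bibitem{Weyland24} M.~Weyland, L.~Sanchez, P.~Ruksasakchai and M.F.~Andersen, arXiv:2412.17434 (2024)

\bibitem{Niehof26} C.~Niehof, N.S.~Bassler and C.~Genes, arXiv:2611.18413 (2026)

\bibitem{Boes66} D.C.~Boes, Ann. Math. Statist. {\bf 37}, 177 (1966)

\bibitem{Zhang99} C.-H.~Zhang, Sankhy\=a A {\bf 61}, 101 (1999)

\bibitem{Roueff05} F.~Roueff and T.~Ryd\'en, Ann. Statist. {\bf 33}, 2066 (2005)

\bibitem{Miao21} Z.~Miao, W.~Kong, R.K.~Vinayak, W.~Sun and F.~Han, arXiv:2106.03022 (2021)

\bibitem{Banaszek98} K.~Banaszek, arXiv:quant-ph/9801059 (1998)

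\bibitem{PSW17} Y.~Polyanskiy, A.T.~Suresh and Y.~Wu, arXiv:1702.05574 (2017)

\bibitem{DOS17} A.~De, R.~O'Donnell and R.~Servedio, arXiv:1703.01474 (2017)

\bibitem{Karlin68} S.~Karlin, \textit{Total Positivity}, Vol.~I (Stanford University Press, 1968)

\bibitem{Sion58} M.~Sion, Pacific J. Math. {\bf 8}, 171 (1958)

\bibitem{Zambra06} G.~Zambra and M.G.A.~Paris, arXiv:quant-ph/0607052 (2006), and references therein

\bibitem{SaffTotik} E.B.~Saff and V.~Totik, \textit{Logarithmic Potentials with External Fields} (Springer, 1997)

\bibitem{Ohsawa88} T.~Ohsawa, Publ. RIMS Kyoto Univ. {\bf 24}, 265 (1988)

\bibitem{Berman09} R.J.~Berman, Indiana Univ. Math. J. {\bf 58}, 1921 (2009)

\end{thebibliography}
\end{document}
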